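\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Phase Transition in Smooth Change-Point Estimation for Poisson Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One observes $n$ independent Poisson processes whose intensity passes between two levels on an interval of length $\delta_n\to0$ with unknown location. Amiri and Dachian proved that the estimation of this location is a regular problem with rate $\sqrt{\delta_n/n}$ if $n\delta_n\to+\infty$, and a change-point problem with rate $1/n$ if $n\delta_n\to0$. We give a short self-contained proof of this result, including the limit laws, the convergence of moments, the minimax lower bounds and the asymptotic efficiency. The key fact is that a one-sided version of the normalized Fisher information stays bounded in both regimes. This yields an exponential envelope for the likelihood ratio, which replaces the general theorems of Ibragimov and Khasminskii. A few more lines recover the recent result on the maximum likelihood estimator for $n\delta_n\to0$, without any Skorokhod topology.
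\end{abstract}

\section{Introduction}

Locating a transition in the intensity function is a basic problem of inference for inhomogeneous Poisson processes. The accuracy that can be reached from $n$ independent observations depends on the shape of the transition.

For a smooth transition of fixed length, the maximum likelihood estimator (MLE) and the Bayesian estimators (BEs) have Gaussian limits at rate $1/\sqrt n$. For a jump, the rate is $1/n$ and the limits are functionals of a two-sided Poisson process. Both situations are treated in \citet{Kut98}, and the intermediate one of a cusp in \citet{D03}. These works rely on the likelihood ratio analysis of \citet{IH81}.

\citet{AD21} introduced the \emph{smooth change-point\/} model, where the transition is linear and its length $\delta_n$ tends to zero, and discovered a phase transition. In the \emph{slow case\/} $n\delta_n\to+\infty$, the MLE and the BEs are asymptotically normal and efficient at rate $\sqrt{\delta_n/n}$. In the \emph{fast case\/} $n\delta_n\to0$, the BEs behave as if the transition were a jump. Their proof checks, separately for the two cases, the hypotheses of Theorem~2.1 of \citet{Kut98} and of Theorems~1.9.1, 1.10.1 and~1.10.2 of \citet{IH81}, and also uses the H\'ajek--Le Cam bound. The MLE in the fast case was treated later by \citet{AD26}, who extended the method to the Skorokhod $M_1$ topology for this purpose.

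Here we prove all these results without any of those general theorems, and without weak convergence in function spaces. We use only the basic formulas for Poisson processes and textbook facts about convergence of random vectors. An arbitrary continuous baseline intensity and both directions of the transition are treated at once.

The idea is as follows. In a regular model, the supremum of the likelihood ratio $Z$ can be bounded by integrating the derivative of $Z^{3/4}$, which is controlled by the Fisher information and the Hellinger distance; see Chapter~2 of \citet{Bor98}. In our model the Fisher information has order $n/\delta_n$, which is too large in the fast case. However, to bound a function from above, it suffices to control its derivative \emph{on one side}. On one side our score is at most a constant times $n$, because the transition is monotone. So the information that matters is of order at most $\min\{n/\delta_n,n^2\}$, the inverse square of the correct rate in both cases. A single computation thus gives all the tail estimates. It remains to find the limit of the likelihood ratio on bounded intervals, which takes a mean and a variance in the slow case, and a coupling in the fast case.

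Several other ingredients are borrowed. The normalized likelihood ratio, the use of its moment of order $1/2$, and the derivation of minimax bounds from Bayes risks come from \citet{IH81}; a bound similar to~\eqref{B1} below appears in \citet{AD21}. One-sided regularity of the likelihood ratio was used by \citet{AD26} to control its $M_1$ modulus of continuity. Obtaining the limit likelihood ratio of a jump model from the rescaled point process is also a known approach; see, for example, \citet{CH04}.

Finally, our tail estimates need no assumption on $n\delta_n$, so they also hold in the critical case $n\delta_n\to c>0$. We do not study the limit laws in that case.

\section{Statement of the problem}

Fix $0<\alpha<\beta<\tau$, a continuous function $\psi>0$ on $[0,\tau]$, a nonzero constant $r>-\min\psi$, and positive numbers $\delta_n\to0$. Put $g(x)=\min\{1,\max\{x,0\}\}$. The observation consists of independent Poisson processes $X_1,\dots,X_n$ on $[0,\tau]$ with intensity
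\[
\lambda_\theta(t)=\psi(t)+r\,g\Bigl(\frac{t-\theta}{\delta_n}\Bigr),
\]
where only $\theta\in\Theta=(\alpha,\beta)$ is unknown. All these intensities take values in a fixed interval $[m,M]$ with $m>0$. We take $n$ so large that $\beta+\delta_n\le\tau$, and write $\Pb_\theta$ and $\Ex_\theta$ for the law of the observation and the expectation.

The sum $Y=X_1+\dots+X_n$ is a Poisson process with intensity $n\lambda_\theta$. If $t_i$ are its points, the likelihood with respect to processes of unit intensity is
\begin{equation}\label{lik}
L(\theta)=\exp\biggl\{\int_0^\tau\ln\lambda_\theta\dd Y-n\int_0^\tau(\lambda_\theta-1)\dd t\biggr\}
=c_n\,e^{nr\theta}\prod_i\lambda_\theta(t_i),
\end{equation}
where $c_n$ does not depend on $\theta$. It is a positive Lipschitz function on $[\alpha,\beta]$. The MLE $\hat\theta_n$ is any measurable choice of a point where its maximum is attained. For a continuous strictly positive probability density $q$ on $\Theta$, the BE is the posterior mean
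\[
\tilde\theta_n=\int_\Theta\theta\,q(\theta)L(\theta)\dd\theta\Big/\int_\Theta q(\theta)L(\theta)\dd\theta .
\]

We use the same normalization in all cases:
\begin{equation}\label{rate}
\varphi_n=\max\Bigl\{\frac1n,\sqrt{\frac{\delta_n}{n}}\,\Bigr\},
\qquad\text{so that}\qquad
n\varphi_n^2=\max\{\varphi_n,\delta_n\}.
\end{equation}
Thus $\varphi_n=1/n$ if $n\delta_n\le1$, and $\varphi_n=\sqrt{\delta_n/n}$ otherwise. The normalized likelihood ratio is
\[
Z_n(u)=\frac{L(\theta+u\varphi_n)}{L(\theta)},\qquad
u\in\UU_n=\Bigl[\frac{\alpha-\theta}{\varphi_n},\frac{\beta-\theta}{\varphi_n}\Bigr],
\]
and we set $Z_n=0$ outside $\UU_n$.

To describe its two limits, put $a=\psi(\theta)$, $b=a+r$ and
\[
F=F(\theta)=r\ln\frac ba=r^2\int_0^1\frac{\mathrm{d}x}{a+rx}\,.
\]
The first limit is $Z^\circ(u)=\exp\{u\xi-u^2F/2\}$, where $\xi\sim\mathcal N(0,F)$. For the second, let $\Pi$ be a Poisson process on $\RR$ with intensity $\mu(s)=a+r\ind_{\{s>0\}}$, and put
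\begin{equation}\label{Zstar}
Z^\star(u)=e^{ru}\prod_{s\in\Pi}\frac{\mu(s-u)}{\mu(s)}
=\begin{cases}
e^{ru}\,(a/b)^{\#(\Pi\cap(0,u])},&u\ge0,\\
e^{ru}\,(b/a)^{\#(\Pi\cap(u,0])},&u<0.
\end{cases}
\end{equation}
This is the right-continuous version of the process $Z^\star_{a,b}$ of \citet{AD21}. By the law of large numbers, $|u|^{-1}\ln Z^\star(u)$ tends almost surely to $b\ln(a/b)+r<0$ at $+\infty$ and to $a\ln(b/a)-r<0$ at $-\infty$. So $Z^\star$ decays exponentially, and we can define
\[
\zeta_{a,b}=\frac{\int_\RR uZ^\star(u)\dd u}{\int_\RR Z^\star(u)\dd u}\,,\qquad
\eta_{a,b}=\operatorname*{argmax}_{u\in\RR}\ \max\{Z^\star(u-),Z^\star(u)\}.
\]
The last maximum is almost surely attained only once. Indeed, $Z^\star$ is strictly monotone between the points of $\Pi$, and a tie between two points $s\ne s'$ of $\Pi$ requires $r(s-s')\in\ln(b/a)\,\mathbb Z$, which has probability zero.

\section{Main results}

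Theorems~\ref{T1}--\ref{T4} are those of \citet{AD21}, and Theorem~\ref{T5} is due to \citet{AD26}. Convergence in law is denoted by $\Longrightarrow$.

\subsubsection*{Slow case}

Here $\varphi_n=\sqrt{\delta_n/n}$ for large $n$, and we put $R(\theta)=1/F(\theta)$.

\begin{theorem}\label{T1}
If $n\delta_n\to+\infty$, every $\theta_0\in\Theta$ satisfies
\begin{equation}\label{lower}
\lim_{\epsilon\to0}\ \liminf_{n\to+\infty}\ \inf_{\bar\theta_n}\ \sup_{|\theta-\theta_0|<\epsilon}
\varphi_n^{-2}\,\Ex_\theta(\bar\theta_n-\theta)^2\ge R(\theta_0),
\end{equation}
with $\bar\theta_n$ ranging over all estimators.
\end{theorem}

The local asymptotic normality of the model will be obtained in a form that is uniform in $u$.

\begin{lemma}\label{LAN}
Let $n\delta_n\to+\infty$, and define $\Delta_n$ and $\varepsilon_n$ by
\[
\Delta_n=r\sqrt{n\delta_n}-\frac{r}{\sqrt{n\delta_n}}\int_\theta^{\theta+\delta_n}\frac{\mathrm{d}Y}{\lambda_\theta}\,,
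\qquad
\ln Z_n(u)=u\Delta_n-\frac{u^2}{2}F+\varepsilon_n(u).
\]
Under $\Pb_\theta$ we have $\Delta_n\Longrightarrow\xi$, and $\sup_{|u|\le K}|\varepsilon_n(u)|\to0$ in mean for every $K>0$.
\end{lemma}

\begin{definition}\label{eff}
An estimator $\theta_n^*$ is called asymptotically efficient when
\[
\lim_{\epsilon\to0}\ \lim_{n\to+\infty}\ \sup_{|\theta-\theta_0|<\epsilon}
\varphi_n^{-2}\,\Ex_\theta(\theta_n^*-\theta)^2=R(\theta_0)\qquad\text{for every }\theta_0\in\Theta.
\]
\end{definition}

\begin{theorem}\label{T2}
If $n\delta_n\to+\infty$, then under $\Pb_\theta$
\[
\varphi_n^{-1}(\hat\theta_n-\theta)\Longrightarrow\mathcal N(0,1/F)
\quad\text{and}\quad
\varphi_n^{-1}(\tilde\theta_n-\theta)\Longrightarrow\mathcal N(0,1/F),
\]
with convergence of the absolute moments of every order $p>0$. Both estimators are consistent and asymptotically efficient.
\end{theorem}

\subsubsection*{Fast case}

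Here $\varphi_n=1/n$ for large $n$. In~\eqref{lower} and in Definition~\ref{eff} we now take $R(\theta)=\Ex\zeta_{a,b}^2$, where $a=\psi(\theta)$ and $b=\psi(\theta)+r$.

\begin{theorem}\label{T3}
If $n\delta_n\to0$, every $\theta_0\in\Theta$ satisfies~\eqref{lower}.
\end{theorem}

\begin{theorem}\label{T4}
If $n\delta_n\to0$, then $n(\tilde\theta_n-\theta)\Longrightarrow\zeta_{a,b}$ under $\Pb_\theta$, with convergence of the absolute moments of every order $p>0$. The BE is consistent and asymptotically efficient.
\end{theorem}

\begin{theorem}\label{T5}
If $n\delta_n\to0$, then $n(\hat\theta_n-\theta)\Longrightarrow\eta_{a,b}$ under $\Pb_\theta$, with convergence of the absolute moments of every order $p>0$. The MLE is consistent.
\end{theorem}

\section{Proofs}

Efficiency requires local uniformity in the parameter. We therefore let the true value be an arbitrary sequence $\theta_n\to\theta\in\Theta$. From now on $\Ex=\Ex_{\theta_n}$, and $Z_n$, $\UU_n$, $\Delta_n$ are defined with $\theta_n$ in place of $\theta$, while $a$, $b$, $F$ refer to the limit $\theta$. We write
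\[
\ell_u=\lambda_{\theta_n+u\varphi_n},\qquad
\hat u_n=\varphi_n^{-1}(\hat\theta_n-\theta_n),\qquad
\tilde u_n=\varphi_n^{-1}(\tilde\theta_n-\theta_n).
\]
Inequalities are asserted for $n$ large enough, and $C$ denotes constants that do not depend on $n$ or $u$.

Recall (see \citealp{King93}) that for a Poisson process $N$ with integrable intensity $\nu$ and a bounded function $f$, the integral $\int f\dd N$ has mean $\int f\nu$ and variance $\int f^2\nu$. Moreover, for real or complex $f$,
\begin{equation}\label{Camp}
\Ex\exp\Bigl\{\int f\dd N\Bigr\}=\exp\Bigl\{\int(e^f-1)\,\nu\Bigr\}.
\end{equation}
By~\eqref{lik}, we have $\ln Z_n(u)=\int_0^uS_n(v)\dd v$ on $\UU_n$, where the score is
\begin{equation}\label{score}
S_n(u)=r\biggl(n\varphi_n-\frac{\varphi_n}{\delta_n}\int_{\theta_n+u\varphi_n}^{\theta_n+u\varphi_n+\delta_n}\frac{\mathrm{d}Y}{\ell_u}\biggr).
\end{equation}
Its one-sided version is $T_n(u)=\max\{S_n(u)/r,0\}$.

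\subsubsection*{Both cases}

The next three lemmas make no assumption on $n\delta_n$. Put $\kappa=r^2/(16M)$.

\begin{lemma}\label{moments}
We have
\begin{align}
\Ex Z_n^{1/2}(u)&\le Ce^{-2\kappa|u|},&&u\in\UU_n,\label{B1}\\
\Ex Z_n^{-1}(u)&\le C,&&|u|\le1,\label{B2}\\
\Ex\bigl[Z_n(u)\,T_n^2(u)\bigr]&\le C,&&u\in\UU_n.\label{B3}
\end{align}
\end{lemma}

\begin{lemma}\label{envelope}
The variable $V_n=\sup_ue^{\kappa|u|}Z_n(u)$ satisfies $\Ex V_n^{3/4}\le C$. Moreover,
\[
\Ex e^{\kappa|\hat u_n|/6}\le C\qquad\text{and}\qquad\Ex e^{\kappa|\tilde u_n|/6}\le C.
\]
\end{lemma}

\begin{lemma}\label{Bayes}
Let $Z$ be $Z^\circ$ or $Z^\star$. Suppose that for every $K>0$ we have, in $\RR^2$,
\begin{equation}\label{local}
\int_{-K}^K(1,u)\,Z_n(u)\dd u\Longrightarrow\int_{-K}^K(1,u)\,Z(u)\dd u .
\end{equation}
Then $\tilde u_n\Longrightarrow\int_\RR uZ(u)\dd u\big/\int_\RR Z(u)\dd u$.
\end{lemma}

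\begin{proof}[Proof of Lemma~\ref{moments}]
Let $h=|u|\varphi_n$. The function $d=|\ell_u-\ell_0|$ has integral $|r|h$, vanishes outside an interval of length $h+\delta_n$, and is at most $|r|h/\max\{h,\delta_n\}$. Hence, using the Cauchy--Schwarz inequality on the left,
\[
\frac{r^2h^2}{h+\delta_n}\le\int d^2\le\frac{r^2h^2}{\max\{h,\delta_n\}}\,.
\]
By~\eqref{rate}, $h+\delta_n\le(|u|+1)\,n\varphi_n^2$, so that $n\int d^2\ge r^2u^2/(|u|+1)\ge r^2(|u|-1)$. The upper bound increases with $h$ and equals $r^2/n$ at $h=\varphi_n$, so that $n\int d^2\le r^2$ for $|u|\le1$. This proves~\eqref{B1} and~\eqref{B2}, because~\eqref{Camp} gives
\begin{align*}
\ln\Ex Z_n^{1/2}(u)&=-\frac n2\int\bigl(\sqrt{\ell_u}-\sqrt{\ell_0}\,\bigr)^2\le-\frac{n}{8M}\int d^2,\\
\ln\Ex Z_n^{-1}(u)&=n\int\frac{d^2}{\ell_u}\le\frac nm\int d^2 .
\end{align*}

We turn to~\eqref{B3}, whose left-hand side equals $\Ex_{\theta_n+u\varphi_n}T_n^2(u)$. If $n\delta_n\le1$, then $T_n(u)\le n\varphi_n=1$ by~\eqref{score}. If $n\delta_n>1$, we use that under $\Pb_{\theta_n+u\varphi_n}$ the variable $S_n(u)/r$ is centered, with variance at most $n\varphi_n^2/(m\delta_n)=1/m$.
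\end{proof}

\begin{proof}[Proof of Lemma~\ref{envelope}]
The function $f(u)=\bigl(e^{\kappa|u|}Z_n(u)\bigr)^{3/4}$ is Lipschitz on $\UU_n$, and almost everywhere
\[
\sgn(r)\,f'=\tfrac34\,f\,\sgn(r)\,(\kappa\sgn u+S_n)\le Cf\,(1+T_n).
\]
Let $u_*$ be the left endpoint of $\UU_n$ if $r>0$, and the right endpoint if $r<0$. Integrating from $u_*$, we get
\[
V_n^{3/4}=\sup_{\UU_n}f\le f(u_*)+C\int_{\UU_n}f(u)\bigl(1+T_n(u)\bigr)\dd u .
\]
By the Cauchy--Schwarz inequality, \eqref{B1}, \eqref{B3} and $\Ex Z_n(u)=1$,
\[
\Ex\bigl[f(u)(1+T_n(u))\bigr]
\le e^{3\kappa|u|/4}\Bigl(\Ex Z_n^{1/2}(u)\cdot\Ex\bigl[Z_n(u)(1+T_n(u))^2\bigr]\Bigr)^{1/2}
\le Ce^{-\kappa|u|/4}.
\]
This bounds the means of both terms, so $\Ex V_n^{3/4}\le C$. Since $Z_n(\hat u_n)\ge Z_n(0)=1$, we have $e^{\kappa|\hat u_n|}\le V_n$, which settles the MLE.

For the BE, put $w_n(u)=q(\theta_n+u\varphi_n)/q(\theta)$, with $q=0$ outside $\Theta$. Then $\tilde u_n$ is the mean of the probability density $w_nZ_n/D_n$, where $D_n=\int w_nZ_n$. Note that
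\begin{equation}\label{prior}
\int_\RR e^{-\kappa|u|/2}\,|w_n(u)-1|\dd u\longrightarrow0 .
\end{equation}
Indeed, $w_n\to1$ locally uniformly, and for a small $c>0$ the functions $w_n$ are uniformly bounded on $\{|u|\le c/\varphi_n\}$, where dominated convergence applies. The rest of the integral is at most $Ce^{-\kappa c/(2\varphi_n)}/\varphi_n\to0$, because $\int w_n=1/(q(\theta)\varphi_n)$.

Now $w_n\ge1/2$ on $[-1,1]$. Jensen's inequality, applied twice, and~\eqref{prior} give
\[
e^{\kappa|\tilde u_n|/2}\le\frac1{D_n}\int e^{\kappa|u|/2}w_nZ_n\dd u\le\frac{CV_n}{D_n}\,,
\qquad
\frac1{D_n}\le\Bigl(\frac12\int_{-1}^1Z_n\Bigr)^{-1}\le\frac12\int_{-1}^1Z_n^{-1}.
\]
So $\Ex D_n^{-1}\le C$ by~\eqref{B2}, and $e^{\kappa|\tilde u_n|/6}\le C\bigl(V_n^{2/3}+D_n^{-2/3}\bigr)$ has bounded mean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Bayes}]
Denote the two sides of~\eqref{local} by $A_n^K$ and $A^K$. Put $A_n=\int_\RR(1,u)\,w_nZ_n\dd u$ and $A=\int_\RR(1,u)\,Z\dd u$. Then $A^K\to A$ almost surely as $K\to+\infty$, and
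\[
|A_n-A_n^K|\le CV_n\int_\RR e^{-\kappa|u|/2}\,\bigl|w_n(u)-\ind_{\{|u|\le K\}}\bigr|\dd u ,
\]
with $C$ independent of $K$. The sequence $V_n$ is tight, and by~\eqref{prior} the last integral tends to $4e^{-\kappa K/2}/\kappa$. Thus $\lim_K\limsup_n\Pb(|A_n-A_n^K|>\epsilon)=0$ for all $\epsilon>0$. Together with $A_n^K\Longrightarrow A^K$ and $A^K\to A$, this implies $A_n\Longrightarrow A$ \citep[Theorem~3.2]{Bil99}. The first coordinate of $A$ is positive, so the ratio of the coordinates converges in law as well.
\end{proof}

We now find the limit laws in the two cases. All the other assertions are deduced from them at the end.

\subsubsection*{Slow case}

\begin{proof}[Proof of Lemma~\ref{LAN}]
Let $\rho=\varphi_n/\delta_n=(n\delta_n)^{-1/2}\to0$, and put
\[
\nu_u(x)=\ell_u(\theta_n+\delta_nx)=\psi(\theta_n+\delta_nx)+r\,g(x-u\rho),\qquad
k_u(x)=\frac{\ind_{\{0<x-u\rho<1\}}}{\nu_u(x)}\,.
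\]
The substitution $t=\theta_n+\delta_nx$ turns $Y$ into a Poisson process $N$ with intensity $\rho^{-2}\nu_0$, and~\eqref{score} becomes
\[
S_n(u)=\frac r\rho-r\rho\int k_u\dd N .
\]
As $\int k_u\nu_u=1$, the variable $\Delta_n=S_n(0)$ is centered. For $|u|\le K$ and large $n$, the functions $k_u$ are bounded by $1/m$ and vanish outside $[-1,2]$. For $x\ne0,1$ they converge to $\ind_{\{0<x<1\}}/(a+rx)$. Since $g$ is $1$-Lipschitz, bounded convergence gives
\begin{gather*}
\Ex S_n(u)=\frac r\rho\int k_u\,(\nu_u-\nu_0)=r^2\int k_u(x)\,\frac{g(x-u\rho)-g(x)}{\rho}\dd x\longrightarrow-uF,\\
\Var\bigl(S_n(u)-\Delta_n\bigr)=r^2\int(k_u-k_0)^2\,\nu_0\longrightarrow0,
\end{gather*}
and both quantities are bounded uniformly in $n$ and $|u|\le K$. Therefore
\[
\Ex\sup_{|u|\le K}|\varepsilon_n(u)|\le\int_{-K}^K\Ex\bigl|S_n(u)-\Delta_n+uF\bigr|\dd u\longrightarrow0 .
\]
Finally, by~\eqref{Camp} and Taylor's formula, for every real $y$,
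\[
\Ex e^{iy\Delta_n}=\exp\Bigl\{\rho^{-2}\int\bigl(e^{-iyr\rho k_0}-1+iyr\rho k_0\bigr)\nu_0\Bigr\}\longrightarrow e^{-y^2F/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the limit laws in Theorem~\ref{T2}]
When $|\hat u_n|\le K$ and $|\Delta_n/F|\le K$, the inequality $Z_n(\hat u_n)\ge Z_n(\Delta_n/F)$ gives
\[
\frac F2\Bigl(\hat u_n-\frac{\Delta_n}{F}\Bigr)^2\le2\sup_{|u|\le K}|\varepsilon_n(u)|.
\]
Both $\hat u_n$ and $\Delta_n$ are tight, by Lemmas~\ref{envelope} and~\ref{LAN}. So $\hat u_n-\Delta_n/F\to0$ in probability, and $\hat u_n\Longrightarrow\xi/F\sim\mathcal N(0,1/F)$.

By Lemma~\ref{LAN}, the left-hand side of~\eqref{local} differs from $\int_{-K}^K(1,u)\,e^{u\Delta_n-u^2F/2}\dd u$, a continuous function of $\Delta_n$, by a term tending to zero in probability. Hence~\eqref{local} holds with $Z=Z^\circ$, and Lemma~\ref{Bayes} gives $\tilde u_n\Longrightarrow\xi/F$.
\end{proof}

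\subsubsection*{Fast case}

\begin{lemma}\label{coupling}
If $n\delta_n\to0$, the observations and $\Pi$ can be constructed on one probability space so that, almost surely, $Z_n(u)\to Z^\star(u)$ for all $u\in\RR$, boundedly on bounded intervals.
\end{lemma}

\begin{proof}
For all real $s$ and $u$,
\[
\mu_{n,u}(s):=\ell_u\Bigl(\theta_n+\frac sn\Bigr)=\psi\Bigl(\theta_n+\frac sn\Bigr)+r\,g\Bigl(\frac{s-u}{n\delta_n}\Bigr)\longrightarrow\mu(s-u).
\]
The points $n(t_i-\theta_n)$ form a Poisson process $\Pi_n$ on $[-n\theta_n,n(\tau-\theta_n)]$ with intensity $\mu_{n,0}$, and by~\eqref{lik}
\begin{equation}\label{product}
Z_n(u)=e^{ru}\prod_{s\in\Pi_n}\frac{\mu_{n,u}(s)}{\mu_{n,0}(s)}\,,\qquad u\in\UU_n.
\end{equation}
Take a Poisson process of unit intensity on $\RR\times[0,M]$. Realize $\Pi_n$ and $\Pi$ as the abscissas of its points lying below the graphs of $\mu_{n,0}$ and $\mu$, respectively. (To recover $X_1,\dots,X_n$, give the points of $\Pi_n$ independent uniform labels in $\{1,\dots,n\}$.)

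For $|u|\le K$ and $n\delta_n\le1$, only the points with $|s|\le K+1$ contribute to~\eqref{Zstar} and~\eqref{product}. Almost surely, the planar process has a finite number $J$ of points with such abscissas, and none of them is on the graph of $\mu$. Hence $\Pi_n$ and $\Pi$ coincide on $[-K-1,K+1]$ for large $n$, and~\eqref{product} converges to~\eqref{Zstar} factor by factor. It is also bounded by $e^{|r|K}(M/m)^J$.
\end{proof}

\begin{proof}[Proof of the limit laws in Theorems~\ref{T4} and~\ref{T5}]
Lemma~\ref{coupling} and bounded convergence give~\eqref{local} with $Z=Z^\star$. So $\tilde u_n\Longrightarrow\zeta_{a,b}$ by Lemma~\ref{Bayes}.

For the MLE, fix an outcome for which the conclusion of Lemma~\ref{coupling} holds and $\eta_{a,b}$ is unique. Suppose that a subsequence of $\hat u_n$ has a finite limit $v$, and let $h>0$. By~\eqref{product}, $e^{-ru}Z_n(u)$ is monotone on $\UU_n$. So, far enough along the subsequence,
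\[
Z_n(u)\le Z_n(\hat u_n)\le e^{2|r|h}\max\{Z_n(v-h),Z_n(v+h)\}\qquad\text{for all }u.
\]
Letting $n\to+\infty$ and then $h\to0$, we get $\sup Z^\star\le\max\{Z^\star(v-),Z^\star(v)\}$, that is, $v=\eta_{a,b}$. Thus, for all $K,\epsilon>0$, the indicator of $\{|\hat u_n|\le K,\ |\hat u_n-\eta_{a,b}|\ge\epsilon\}$ tends to zero almost surely. Since $\hat u_n$ is tight by Lemma~\ref{envelope}, it converges to $\eta_{a,b}$ in probability.
\end{proof}

\subsubsection*{Moments, efficiency and lower bounds}

\begin{proof}[End of the proofs of Theorems~\ref{T2}, \ref{T4} and~\ref{T5}]
The limit laws imply consistency, since $\varphi_n\to0$. By Lemma~\ref{envelope}, all positive powers of $|\hat u_n|$ and $|\tilde u_n|$ are uniformly integrable. So the moments converge, and their limits are finite.

Let $\theta_n^*$ be one of the estimators in Theorem~\ref{T2} or~\ref{T4}, and put $R_n(\vartheta)=\varphi_n^{-2}\,\Ex_\vartheta(\theta_n^*-\vartheta)^2$. We have shown that
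\begin{equation}\label{risk}
R_n(\theta_n)\to R(\theta)\qquad\text{whenever }\theta_n\to\theta\in\Theta .
\end{equation}
The same holds along subsequences, as the missing terms can be set equal to $\theta$. Given $\vartheta_k\to\theta$, choose increasing $n_k$ with $|R_{n_k}(\vartheta_k)-R(\vartheta_k)|<1/k$. Then~\eqref{risk} gives $R(\vartheta_k)\to R(\theta)$, so $R$ is continuous. It follows that $R_n\to R$ uniformly on compact subsets of $\Theta$, since points violating this would have a convergent subsequence contradicting~\eqref{risk}. Hence, for small $\epsilon$,
\[
\lim_{n\to+\infty}\ \sup_{|\theta-\theta_0|<\epsilon}R_n(\theta)=\sup_{|\theta-\theta_0|<\epsilon}R(\theta),
\]
which tends to $R(\theta_0)$ as $\epsilon\to0$. This is the asymptotic efficiency.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T3}]
Take $I=(\theta_0-\epsilon,\theta_0+\epsilon)\subset\Theta$ as the parameter set, with the uniform prior, and let $R_n$ be the normalized risk of the corresponding BE. By~\eqref{risk}, applied to this model, $R_n\to R$ on $I$. The posterior mean minimizes the average quadratic risk, so by Fatou's lemma
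\[
\liminf_{n\to+\infty}\ \inf_{\bar\theta_n}\ \sup_{\theta\in I}\varphi_n^{-2}\,\Ex_\theta(\bar\theta_n-\theta)^2
\ge\liminf_{n\to+\infty}\frac1{2\epsilon}\int_IR_n(\theta)\dd\theta
\ge\frac1{2\epsilon}\int_IR(\theta)\dd\theta .
\]
The left-hand side is monotone in $\epsilon$ and $R$ is continuous, so letting $\epsilon\to0$ gives~\eqref{lower}.
\end{proof}

\end{document}
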